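\documentclass[12pt]{article}
\usepackage[title]{appendix}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{conjecture}[definition]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\M}{\mathfrak M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\nsop}{\mathrm{NSOP}_1}
\newcommand{\tptwo}{\mathrm{TP}_2}
\newcommand{\anchor}{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}
\newcommand{\ind}{\mathrel{\anchor}}
\newcommand{\nind}{\not\ind}
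\newcommand{\form}[2]{\langle #1,#2\rangle}

\title{Kim-Forking Without Simple Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an $\nsop$ theory with an instance of Kim-forking over a model for
which every witnessing formula has $\tptwo$. This refutes the simple Kim-forking
conjecture of Baldwin, Freitag and Mutchnik. The models are vector spaces over a
division ring whose multiplication is controlled by a generic family of
homomorphisms. We describe their algebraically closed sets, define an
independence relation and prove that it has 3-amalgamation. We then show that
the tree property of the homomorphisms passes to Kim-forking itself.
\end{abstract}

\section{Introduction}

A formula $\phi(x,y)$ is \emph{simple} if it does not have the tree property. A
theory is simple when all its formulas are. Thus an $\nsop$ theory which is not
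simple has formulas of both kinds, and one can ask which kind is responsible for
dependence.

The corresponding question one level down is the stable forking conjecture of
Hart, Kim and Pillay, that forking in a simple theory is always witnessed by a
stable formula. See \citet{KP}, and \citet{Mut} for a recent discussion. In an
$\nsop$ theory forking is replaced by Kim-forking, developed by \citet{KR}.
\citet{BFM} proposed the \emph{simple Kim-forking conjecture}, that Kim-forking
in an $\nsop$ theory is always witnessed by a simple formula. They proved a
variant with infinitely many variables in every $\nsop$ theory, and instances of
the conjecture itself under finiteness assumptions. Recently \citet{FM} gave a
counterexample to stable forking, using a vector space over a division ring built
from the random graph. A simple theory cannot refute the simple Kim-forking
conjecture, and to our knowledge that conjecture has remained open. We show that
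it is false.

Our starting point is the work of \citet{HK} on existentially closed exponential
fields. A generic homomorphism can be given arbitrary values on linearly
independent elements. They use this to show that $E(yx)=z$ has $\tptwo$, and they
obtain $\nsop$ by amalgamating closed sets and applying a criterion of
\citet{CR}. In their setting the $\tptwo$ formula plays no part in dependence,
which is measured in the underlying field. We use the linear, first-order
counterpart of their formula, and their method of proving $\nsop$, but arrange
for dependence to detect the formula.

To do so we let the formula decide which scalars commute in a division ring. The
idea of making linear dependence sensitive to a graph in this way is due to
\citet{FM}; we use none of their results. The tree property needs more than
instability does. To show that all witnesses are unstable, it is enough to find
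suitable dependent and independent pairs. Here we must show that certain families
of instances have \emph{no} common solution, however degenerate, and we must do
it for all witnesses. The two new ingredients are a family of planes with no
transversal, and a $\tptwo$ array whose rows look like Morley sequences up to any
prescribed length.

\subsection*{Overview of the paper}

Section~2 recalls Kim-independence, states the conjecture (Conjecture~\ref{conj})
and collects what we need about generic bilinear forms.

In Section~3 we attach to any theory $T_0$ with a definable relation $R$ a
division ring $D$, and a theory $T$ of vector spaces over $D$. In Section~4 we
describe the automorphisms and algebraically closed sets of $T$.

In Section~5 we define independence in $T$ by combining Kim-independence in $T_0$
with linear independence over $D$. We prove 3-amalgamation, and deduce that $T$
is $\nsop$ whenever $T_0$ is (Theorem~\ref{nsop}).

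In Section~6 we take $R$ to be the graph of a generic family of linear
functionals. Over any model $M$ we find finite tuples $a\nind^K_M b$ such that
every $L(M)$-formula $\phi(x,y)$ which holds of $(a,b)$, and for which
$\phi(x,b)$ Kim-forks over $M$, has $\tptwo$ (Theorem~\ref{main}). The same
pattern occurs in the relation of Kim-dependence between realisations of
$\tp(a/M)$ and $\tp(b/M)$ (Theorem~\ref{relation}).

An appendix contains the proofs of the algebraic properties of $D$.

\section{Model-theoretic background}

Theories are complete and first-order, and may have several sorts. We work in a
saturated monster model. Sets, tuples and models are small, and tuples may be
infinite unless they are substituted in a formula.

\subsection{Kim-independence}

\begin{definition}
A formula $\phi(x,y)$, possibly with parameters, has $\tptwo$ if there are
$n<\omega$ and tuples $(b_{ij})_{i,j<\omega}$ such that
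\begin{enumerate}[(i)]
\item for every $f\in\omega^\omega$ the set $\{\phi(x,b_{i,f(i)}):i<\omega\}$ is
consistent;
\item for every $i$ the set $\{\phi(x,b_{ij}):j<\omega\}$ is $n$-inconsistent.
\end{enumerate}
\end{definition}

Such a formula has the tree property: put $b_{ij}$ at each node of length $i+1$
whose last entry is $j$.

Let $M$ be a model. A formula $\phi(x,b)$ \emph{Kim-divides} over $M$ if
$\{\phi(x,b_j):j<\omega\}$ is inconsistent for a Morley sequence $(b_j)$ over $M$
in some global $M$-invariant extension of $\tp(b/M)$. It \emph{Kim-forks} over
$M$ if it implies a finite disjunction of formulas which Kim-divide over $M$. We
write $a\ind^K_M b$ if no formula in $\tp(a/Mb)$ Kim-forks over $M$.

\begin{fact}[\citealp{KR}]\label{kim}
In an $\nsop$ theory the following hold over every model $M$.
\begin{enumerate}[(i)]
\item If $\phi(x,b)$ Kim-forks over $M$, then $\{\phi(x,b_j):j<\omega\}$ is
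inconsistent for a Morley sequence over $M$ in \emph{any} global $M$-invariant
extension of $\tp(b/M)$.
\item The relation $\ind^K_M$ is symmetric, and $a\ind^K_M M$ for all $a$.
\item If $c_1\ind^K_M c_2$, $b_1\ind^K_M c_1$, $b_2\ind^K_M c_2$ and
$b_1\equiv_M b_2$, then there is $b$ with $b\equiv_{Mc_1}b_1$ and
$b\equiv_{Mc_2}b_2$.
\end{enumerate}
\end{fact}

We use the following criterion in the form given in \citet[Section~6.2]{HK}.

\begin{fact}[\citealp{CR}]\label{criterion}
A theory is $\nsop$ if it has an automorphism-invariant relation $\ind$ with these
properties over every model $M$.
\begin{enumerate}[(i)]
\item \emph{Existence:} $a\ind_M M$.
\item \emph{Monotonicity:} if $aa'\ind_M bb'$ then $a\ind_M b$.
\item \emph{Symmetry:} if $a\ind_M b$ then $b\ind_M a$.
\item \emph{Strong finite character:} if $a\nind_M b$, then some formula in
$\tp(a/Mb)$ is realised only by tuples $a'$ with $a'\nind_M b$.
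\item \emph{3-amalgamation:} Fact~\ref{kim}(iii) holds with $\ind$ in place of
$\ind^K$.
\end{enumerate}
\end{fact}

Here is the statement that we refute.

\begin{conjecture}[Simple Kim-forking, \citealp{BFM}]\label{conj}
Let $T$ be an $\nsop$ theory in a language $L$, let $M\models T$, and suppose that
$a\nind^K_M b$. Then there is a simple $L(M)$-formula $\phi(x,y)$ such that
$\phi(x,b)$ belongs to $\tp(a/Mb)$ and Kim-forks over $M$.
\end{conjecture}

\begin{remark}
One could instead ask for a simple $L$-formula, with the parameters from $M$
included in $y$. That is a stronger requirement, so it fails as well.
\end{remark}

\subsection{Generic bilinear forms}

Let $T_\infty$ be the two-sorted theory of an algebraically closed field $K$ of
characteristic zero and an infinite-dimensional $K$-vector space $H$ with a
non-degenerate alternating form. It is complete, and it eliminates quantifiers
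once linear independence and coordinate functions are named. See \citet{Gra} and
\citet{Dob}. If $M_0$ is a model, then a $K(M_0)$-basis of $H(M_0)$ is linearly
independent over $K$. We call vectors \emph{independent over} $M_0$ if they are
$K$-linearly independent modulo the span of $H(M_0)$.

\begin{fact}\label{forms}
\begin{enumerate}[(i)]
\item The theory $T_\infty$ is $\nsop$ \citep{CR}.
\item Let $M_0$ be a model, let $(u_i)$ be vectors which are independent over
$M_0$ and orthogonal to $H(M_0)$, and let $\gamma$ be a tuple from $K$. Then
$\tp((u_i)\gamma/M_0)$ is determined by the type over $K(M_0)$, in the pure field,
of $\gamma$ together with the scalars $\form{u_i}{u_j}$.
\item Given a linearly independent family $(u_i)$ in $H$ and scalars $(\gamma_i)$,
there is $s\in H$ with $\form{s}{u_i}=\gamma_i$ for all $i$. It can be chosen
outside the span of any given small set.
\end{enumerate}
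\end{fact}

Part (ii) is a case of quantifier elimination. Part (iii) holds by saturation,
since finitely many of the equations define a non-empty affine subspace of finite
codimension. It says that the maps $\form{s}{-}$ form a generic family of
homomorphisms $H\to K$.

\section{Vector spaces with twisted scalars}

Fix a theory $T_0$ in a language $L_0$, two finite products of sorts $S$ and $P$,
and an $L_0$-formula $R(s,p)$ defining a subset of $S\times P$. We treat $S$ and
$P$ as disjoint sets.

Let $N_0\models T_0$. For each $p\in P(N_0)$ define an automorphism $\sigma_p$ of
the Laurent polynomial ring $\Z[Y_s^{\pm1}:s\in S(N_0)]$ by
\[
\sigma_p(Y_s)=
\begin{cases}
-Y_s^{-1}&\text{if }R(s,p),\\
Y_s&\text{otherwise.}
\end{cases}
\]
These automorphisms commute and satisfy $\sigma_p^2=1$.

\begin{definition}
Let $\Lambda$ be the skew polynomial ring over $\Z[Y_s^{\pm1}:s\in S(N_0)]$ in
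commuting variables $X_p$, for $p\in P(N_0)$, with $X_pf=\sigma_p(f)X_p$. Let $C$
be the set of non-zero elements of the commutative subring $\Z[Y_s^{\pm1},X_p^2]$
which are central in $\Lambda$. We put $D(N_0)=C^{-1}\Lambda$, and write $D$ when
the model is understood.
\end{definition}

Thus each $X_p^2$ is central, and
\begin{equation}\label{rules}
Y_sX_pY_s=-X_p\ \text{ if }R(s,p),\qquad X_pY_s=Y_sX_p\ \text{ otherwise.}
\end{equation}
For $E\subseteq S\sqcup P$, let $\Lambda(E)$ be the subring generated by the
$Y_s^{\pm1}$ and $X_p$ with $s,p\in E$. The next proposition is proved in the
appendix.

\begin{proposition}\label{ring}
The ring $D$ is a division ring. Let $D(E)$ be the division subring generated by
$\Lambda(E)$.
\begin{enumerate}[(i)]
\item Every element of $D(E)$ has the form $c^{-1}f$ with $f\in\Lambda(E)$ and
$c\in C\cap\Lambda(E)$.
\item For each $d\in D$ there is a least $E$ with $d\in D(E)$, and it is finite.
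We call it the \emph{support} of $d$.
\item A bijection $E\to E'$ preserving $S$, $P$ and $R$ induces an isomorphism
$D(E)\to D(E')$.
\item Suppose $p\in P\smallsetminus E$ and no $s\in E$ satisfies $R(s,p)$. Then
$X_p$ commutes with $D(E)$, and its powers are linearly independent over $D(E)$.
\item The element $-1$ is not a square in $D$.
\end{enumerate}
\end{proposition}

All vector spaces over $D$ are left vector spaces.

\begin{definition}
Let $L$ be obtained from $L_0$ by adding a sort $V$ with the language of abelian
groups, and function symbols $S\times V\to V$ and $P\times V\to V$. Choose
$N_0\models T_0$ and an infinite-dimensional vector space $V$ over $D(N_0)$, and
interpret the new symbols as $(s,v)\mapsto Y_sv$ and $(p,v)\mapsto X_pv$. Let $T$
be the theory of this structure.
\end{definition}

For a subset $A$ of a model of $T$ we write $A_0$ for its part in the sorts of
$L_0$, and $A_V$ for its part in $V$. We write $D(A_0)$ for $D(E)$, where $E$
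consists of the elements of $S\sqcup P$ with coordinates in $A_0$.

\begin{lemma}
If $N\models T$, then the operators $Y_s$ and $X_p$ make $N_V$ a vector space over
$D(N_0)$.
\end{lemma}

\begin{proof}
The following statements are first-order, so they belong to $T$. The operators
are additive. The $Y_s$ commute with each other, the $X_p$ commute with each
other, and \eqref{rules} holds. For each non-zero polynomial $F$ over $\Z$, the
operator
\[
F(Y_{s_1},\dots,Y_{s_m},X_{p_1}^2,\dots,X_{p_n}^2)
\]
is bijective whenever the $s_i$ are distinct and the $p_j$ are distinct. Hence
$N_V$ is a $\Lambda$-module on which $C$ acts by bijections.
\end{proof}

The ring $D$ is not a sort, but each of its elements acts definably. Let $e$ be a
finite tuple of distinct elements of $S\sqcup P$, and let $d\in D(e)$. We say that
$e'$ \emph{matches} $e$ if $e\mapsto e'$ is a bijection preserving $S$, $P$ and
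$R$. This is a definable condition on $e'$. In that case let $d(e')$ be the image
of $d$ under the isomorphism of Proposition~\ref{ring}(iii). By part (i) of that
proposition, the relation $w=d(e')v$ is expressed by an $L$-formula in $e'$, $v$
and $w$.

\section{Algebraically closed sets}

From now on $\M=(\M_0,V)$ is a monster model of $T$, and $D=D(\M_0)$. For
$A\subseteq V$ we write $DA$ for its span. Linear independence in $V$ always
refers to $D$, and \emph{independent over} $A$ means linearly independent modulo
$DA$.

\begin{lemma}
The space $V$ is not spanned by a small set.
\end{lemma}

\begin{proof}
Let $A\subseteq V$ be small. The set $DA$ is the union of the sets defined by the
formulas
\[
\exists e'\ \Bigl[e'\text{ matches }e\ \wedge\ v=\sum_{i=1}^n d_i(e')a_i\Bigr],
\]
where $a_i\in A$ and $d_i\in D(e)$. There are only a small number of these
formulas. In the structure used to define $T$, no finite number of them cover $V$,
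whatever the values of the $a_i$. This is a first-order statement, so the result
follows by saturation.
\end{proof}

Every automorphism $\alpha$ of $\M_0$ induces an automorphism of $D$, also written
$\alpha$. Every automorphism $g$ of $\M$ satisfies $g(dv)=g(d)g(v)$. Conversely we
have the following.

\begin{lemma}\label{extend}
Let $\alpha\in\Aut(\M_0)$, and let $(v_i)_{i\in I}$ and $(v'_i)_{i\in I}$ be small
linearly independent families in $V$. Then $\alpha$ extends to an automorphism of
$\M$ taking each $v_i$ to $v'_i$.
\end{lemma}

\begin{proof}
Extend both families to bases. In each case the number of added vectors is
$\dim V$, so we can index the bases by the same set. The map
$\sum d_iv_i\mapsto\sum\alpha(d_i)v'_i$ is then as required.
\end{proof}

\begin{proposition}\label{closed}
Suppose $A=\acl(A)$. Then $A_V$ is a vector space over $D(A_0)$, and every maximal
$D$-linearly independent subset of $A_V$ is a basis of it over $D(A_0)$.
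\end{proposition}

\begin{proof}
Elements of $D(A_0)$ act by $A$-definable maps, so they preserve $A_V$. Suppose
that $v=\sum_{i=1}^n d_iv_i$, where $v,v_1,\dots,v_n\in A_V$ and the $v_i$ are
linearly independent. An automorphism fixing $A$ pointwise fixes each $d_i$, so it
permutes the support of $d_i$. This support is finite and is therefore algebraic
over $A$. Hence $d_i\in D(A_0)$.
\end{proof}

We call such a subset a \emph{basis} of $A_V$. An automorphism is determined on
$A$ by its values on $A_0$ and on a basis of $A_V$. Applying this to a model, and
using Lemma~\ref{extend}, we get a description of some types.

\begin{corollary}\label{types}
Let $M\prec\M$. Suppose that $c,c'$ are tuples in $\M_0$ with the same $L_0$-type
over $M_0$, and that $v,v'$ are tuples of vectors of the same length, each
independent over $M_V$. Then $cv\equiv_M c'v'$. \qed
\end{corollary}

\section{Independence and amalgamation}

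In this section we assume that $T_0$ is $\nsop$.

\begin{definition}
Let $M\prec\M$, and put $A=\acl(Ma)$ and $B=\acl(Mb)$. We write $a\ind_M b$ if
\[
A_0\ind^K_{M_0}B_0\ \text{ in }T_0\qquad\text{and}\qquad DA_V\cap DB_V=DM_V.
\]
\end{definition}

\begin{proposition}[3-amalgamation]\label{amalg}
Suppose $c_1\ind_M c_2$, $b_1\ind_M c_1$, $b_2\ind_M c_2$ and $b_1\equiv_M b_2$.
Then there is $b$ with $b\equiv_{Mc_1}b_1$ and $b\equiv_{Mc_2}b_2$.
\end{proposition}

\begin{proof}
Put $B^i=\acl(Mb_i)$ and $C^i=\acl(Mc_i)$. Choose $g\in\Aut(\M/M)$ with
$g(b_1)=b_2$, so that $g(B^1)=B^2$.

We first amalgamate in $T_0$. Let $\beta$ enumerate $B^1_0$. By
Fact~\ref{kim}(iii) there is a tuple $\beta'$ which has the $L_0$-type of $\beta$
over $C^1_0$ and the $L_0$-type of $g(\beta)$ over $C^2_0$. Choose
$\alpha_i\in\Aut(\M_0/C^i_0)$ with $\alpha_1(\beta)=\alpha_2(g(\beta))=\beta'$.

Now let $m$ be a basis of $M_V$. Extend it to a basis $mv$ of $B^1_V$ and to bases
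$mw_i$ of $C^i_V$. Then $m\,g(v)$ is a basis of $B^2_V$. Since $b_i\ind_M c_i$,
the tuples $mw_1v$ and $mw_2\,g(v)$ are both linearly independent. Choose $v'$, of
the same length as $v$, independent over $C^1_V\cup C^2_V$.

By Lemma~\ref{extend}, we can extend $\alpha_1$ to an automorphism $h_1$ of $\M$
which fixes $mw_1$ and takes $v$ to $v'$. Similarly we extend $\alpha_2$ to $h_2$
which fixes $mw_2$ and takes $g(v)$ to $v'$. By Proposition~\ref{closed}, $h_i$
fixes $C^i$ pointwise. The maps $h_1$ and $h_2g$ agree on $\beta$, $m$ and $v$,
and therefore on $B^1$. So we may take $b=h_1(b_1)=h_2(b_2)$.
\end{proof}

\begin{theorem}\label{nsop}
If $T_0$ is $\nsop$, then so is $T$.
\end{theorem}

\begin{proof}
We apply Fact~\ref{criterion}. Invariance, existence, monotonicity and symmetry
follow from the definition and Fact~\ref{kim}(ii), and 3-amalgamation is
Proposition~\ref{amalg}. It remains to prove strong finite character.

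Suppose $a\nind_M b$, and put $A=\acl(Ma)$ and $B=\acl(Mb)$. We claim that there
are finite tuples $u$ in $A$ and $z$ in $B$, and an $L(M)$-formula $\theta$ true
of $(u,z)$, with the following property.
\begin{quote}
$(*)$ If $\theta(u',z')$ holds, where $u'$ is in $\acl(Ma')$, $z'$ is in $B$ and
$z'\equiv_M z$, then $a'\nind_M b$.
\end{quote}
If $A_0\nind^K_{M_0}B_0$, take an $L_0(M_0)$-formula $\theta$ and tuples $u$ in
$A_0$ and $z$ in $B_0$ such that $\theta(u,z)$ holds and $\theta(-,z)$ Kim-forks
over $M_0$ in $T_0$. Then $(*)$ is clear.

Otherwise some vector of $DA_V\cap DB_V$ lies outside $DM_V$. Expressing it in a
basis of $B_V$ which extends a basis of $M_V$, we get an equation
\[
\sum_{i=1}^n d_iu_i=\sum_{j=1}^l d'_jz_j
\]
with $u_i\in A_V$, $z_j\in B_V$, $d'_1\neq0$, and $z_1$ independent over
$M_V\cup\{z_2,\dots,z_l\}$. Let $e$ list the supports of all the coefficients. Let
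$\theta(u',z')$ say that
\[
\sum_{i=1}^n d_i(e')u'_i=\sum_{j=1}^l d'_j(e')z'_j
\]
for some $e'$ matching $e$. If $z'\equiv_M z$ then the right hand side is not in
$DM_V$, because $d'_1(e')\neq0$. This proves $(*)$.

Choose an $L(M)$-formula $\psi(u',x)$, true of $(u,a)$, which has finitely many
solutions $u'$ for every value of $x$. Let $\chi(z',b)$ isolate the algebraic type
$\tp(z/Mb)$. By $(*)$, the formula
\[
\exists u'z'\,[\psi(u',x)\wedge\chi(z',b)\wedge\theta(u',z')]
\]
of $\tp(a/Mb)$ is realised only by tuples $a'$ with $a'\nind_M b$.
\end{proof}

\section{Tree properties of Kim-forking}

We now specialise to $T_0=T_\infty$, with
\[
S=H,\qquad P=H\times K,\qquad R(s,(u,\lambda))\iff\form{s}{u}=\lambda.
\]
This relation takes the place of the formula $E(yx)=z$ of \citet{HK}. The
resulting theory $T$ has a finite language, and it is $\nsop$ by
Fact~\ref{forms}(i) and Theorem~\ref{nsop}. Fix a small model $M\prec\M$.

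\subsection{Arrays with generic rows}

For a small model $N_0\prec\M_0$, consider the pairs $p=(u,\lambda)$ in which $u$
is orthogonal to $H(N_0)$ and independent over $N_0$, and $\lambda$ is
transcendental over $K(N_0)$. By Fact~\ref{forms} they form a complete type over
$N_0$. These types fit together to give a global invariant type $q_0$.

A sequence $(u_j,\lambda_j)$ is a Morley sequence in $q_0$ over $M_0$ exactly when
the $u_j$ are independent over $M_0$ and orthogonal to each other and to
$H(M_0)$, and the $\lambda_j$ are algebraically independent over $K(M_0)$.

Let $r(s,p)$ say, for $p=(u,\lambda)$, that $p$ realises $q_0|M_0$, that $s$ is
orthogonal to $H(M_0)$, that $s,u$ are independent over $M_0$, and that $R(s,p)$
holds. By Fact~\ref{forms} this is a complete $L_0$-type over $M_0$.

\begin{proposition}\label{array}
For each $k\geq2$ there are distinct elements $(p_{ij})_{i,j<\omega}$ of $P$ with
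the following properties.
\begin{enumerate}[(i)]
\item Any $k$ distinct members of one row form a Morley sequence in $q_0$ over
$M_0$.
\item Each $s\in S$ is $R$-related to at most $k$ members of each row.
\item For each $f\in\omega^\omega$ there is $s_f\in S$ such that
$(s_f,p_{i,f(i)})$ realises $r$ for all $i$.
\item Every permutation of the rows, and every permutation of the members of one
row, is induced by an automorphism of $\M_0$ over $M_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose vectors $h_{il}\in H$, for $i<\omega$ and $l<k$, which are independent over
$M_0$ and orthogonal to each other and to $H(M_0)$. Choose scalars $\gamma_{ij}$
algebraically independent over $K(M_0)$. Put $p_{ij}=(u_{ij},\lambda_{ij})$, where
\[
u_{ij}=\sum_{l<k}\gamma_{ij}^{\,l}\,h_{il},\qquad \lambda_{ij}=\gamma_{ij}^{\,k}.
\]
Any $k$ of the vectors $u_{ij}$ in one row are independent over $M_0$, since their
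coefficients form a Vandermonde matrix. This gives (i). If $R(s,p_{ij})$ holds,
then $\gamma_{ij}$ is a root of the polynomial
$t^k-\sum_{l<k}\form{s}{h_{il}}\,t^l$, which gives (ii).

For any $f$, the vectors $u_{i,f(i)}$ are independent over $M_0$. By
Fact~\ref{forms}(iii) we can find $s_f$, outside the span of these vectors and
$H(M_0)$, such that the homomorphism $\form{s_f}{-}$ vanishes on $H(M_0)$ and
takes $u_{i,f(i)}$ to $\lambda_{i,f(i)}$ for all $i$. This proves (iii). Finally
(iv) follows from Fact~\ref{forms}(ii), applied to the $h_{il}$ and the
$\gamma_{ij}$.
\end{proof}

\subsection{Planes with no transversal}

Fix vectors $z_1,z_2,z_3,z_4\in V$ which are independent over $M_V$, and let $Z$
be their span. For $s\in S$ and $p\in P$ define
\begin{align*}
v_1(s)&=z_1+Y_sz_2, & w_1(p)&=z_1+X_p^2z_3+X_pz_4,\\
v_2(s)&=z_3+Y_sz_4, & w_2(p)&=z_2-X_pz_3+X_p^2z_4.
\end{align*}
Let $W_p$ be the plane spanned by $w_1(p)$ and $w_2(p)$. The first lemma says that
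the plane spanned by $v_1(s)$ and $v_2(s)$ meets $W_p$ whenever $R(s,p)$ holds.

\begin{lemma}\label{meet}
The vectors $v_1(s),v_2(s),w_2(p)$ are independent over $M_V$. If $R(s,p)$ holds,
then
\begin{equation}\label{incidence}
w_1(p)+Y_sw_2(p)=v_1(s)+(X_p^2-Y_sX_p)\,v_2(s).
\end{equation}
\end{lemma}

\begin{proof}
For the first claim, look in turn at the coefficients of $z_1$, $z_2$ and $z_3$.
On both sides of \eqref{incidence} these three coefficients are $1$, $Y_s$ and
$X_p^2-Y_sX_p$. The coefficient of $z_4$ is $X_p+Y_sX_p^2$ on the left and
$X_p^2Y_s-Y_sX_pY_s$ on the right. They are equal by \eqref{rules}, since $X_p^2$
is central.
\end{proof}

The second lemma says that the relation $R$ is essentially the only reason for a
plane to meet many of the $W_p$.

\begin{lemma}\label{miss}
Let $U\subseteq Z$ be a subspace of dimension at most $2$. There is a finite set
$E\subseteq S\sqcup P$ such that $U\cap W_p=0$ whenever $p\notin E$ and no
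$s\in E$ satisfies $R(s,p)$.
\end{lemma}

\begin{proof}
We may assume that $\dim U=2$. Identify $Z$ with the space of rows $D^4$. Then $U$
is the row space of a matrix $(A\mid B)$ of rank $2$, where $A$ and $B$ are
$2\times2$ matrices. Choose a finite $E$ such that all entries lie in $D(E)$.

Let $p$ be as in the statement and write $X=X_p$. By Proposition~\ref{ring}(iv),
$D(E)[X]$ is a polynomial ring in a central variable. The plane $W_p$ is the row
space of $(I\mid X^2I+XJ)$, where
\[
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
So if $U\cap W_p\neq0$, there is a non-zero row $\xi=(\xi_1,\xi_2)$ over $D$ with
\begin{equation}\label{singular}
\xi\,(B-X^2A-XAJ)=0.
\end{equation}
We rule this out according to the rank of $A$. Row operations over $D(E)$ do not
change $U$, so we may use them freely.

If $A=0$ then $B$ is invertible, which contradicts \eqref{singular}.

Suppose that $A$ is invertible. The matrix in \eqref{singular} has entries in the
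division ring $D(E\cup\{p\})$, so we can choose $\xi$ over that ring. By
Proposition~\ref{ring}(i) we can clear denominators and assume that its entries
lie in $D(E)[X]$. Let $\xi$ have degree $n$ and leading coefficient $\eta\neq0$.
The coefficient of $X^{n+2}$ in \eqref{singular} is $-\eta A$, which is not zero.

Finally suppose that $A$ has rank $1$. We may assume that the rows of $A$ are
$\mathbf a\neq0$ and $0$. Let $\mathbf b$ and $\mathbf b'$ be the rows of $B$. Then
$\mathbf b'\neq0$, and \eqref{singular} reads
\[
\xi_1(\mathbf b-X^2\mathbf a-X\mathbf aJ)+\xi_2\mathbf b'=0.
\]
In particular $\xi_1\neq0$. Choose a non-zero column $\mathbf c$ over $D(E)$ with
$\mathbf b'\mathbf c=0$. Multiplying by $\mathbf c$ on the right and cancelling
$\xi_1$ gives
\[
\mathbf b\mathbf c-X^2\mathbf a\mathbf c-X\mathbf aJ\mathbf c=0,
\]
so $\mathbf a\mathbf c=\mathbf aJ\mathbf c=0$. The rows killed by $\mathbf c$ form
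a space of dimension $1$. Hence $\mathbf aJ=\delta\mathbf a$ for some
$\delta\in D$, and
\[
-\mathbf a=\mathbf aJ^2=\delta\,\mathbf aJ=\delta^2\mathbf a.
\]
Thus $\delta^2=-1$, contrary to Proposition~\ref{ring}(v).
\end{proof}

\begin{corollary}\label{almost all}
Let $(p_{ij})$ be an array as in Proposition~\ref{array}, and let $v'_1,v'_2\in V$
be arbitrary. For each $i$ and all but finitely many $j$, the vectors
$w_1(p_{ij}),w_2(p_{ij})$ are independent over $M_V\cup\{v'_1,v'_2\}$.
\end{corollary}

\begin{proof}
Let $U=Z\cap(DM_V+Dv'_1+Dv'_2)$. Since $Z\cap DM_V=0$, we have $\dim U\leq2$. Take
$E$ from Lemma~\ref{miss}. By Proposition~\ref{array}(ii), only finitely many
members of row $i$ belong to $E$ or are $R$-related to an element of $E$. For all
other $j$ we have $U\cap W_{p_{ij}}=0$.
\end{proof}

\subsection{The counterexample}

For $s\in S$ and $p\in P$ put
\[
a(s)=(s,v_1(s),v_2(s)),\qquad b(p)=(p,w_1(p),w_2(p)).
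\]
Fix a realisation $(s^*,p^*)$ of $r$, and let $a=a(s^*)$ and $b=b(p^*)$.

\begin{lemma}\label{same type}
If $(s,p)$ realises $r$, then $a(s)b(p)\equiv_M ab$.
\end{lemma}

\begin{proof}
By Lemma~\ref{meet} and Corollary~\ref{types}, there is an automorphism over $M$
taking $(s,p,v_1(s),v_2(s),w_2(p))$ to the corresponding tuple for $(s^*,p^*)$. By
\eqref{incidence} it takes $w_1(p)$ to $w_1(p^*)$.
\end{proof}

For a small model $N\prec\M$, consider the tuples $(p,w_1,w_2)$ in which $p$
realises $q_0|N_0$ and $w_1,w_2$ are independent over $N_V$. By
Corollary~\ref{types} they form a complete type over $N$. These types give a
global invariant type $q$, which extends $\tp(b/M)$. By the same corollary, a
sequence $(p_j,w_{1j},w_{2j})$ is a Morley sequence in $q$ over $M$ exactly when
$(p_j)$ is a Morley sequence in $q_0$ over $M_0$ and all the vectors
$w_{1j},w_{2j}$ together are independent over $M_V$.

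\begin{theorem}\label{main}
The theory $T$ is $\nsop$, and $a\nind^K_M b$. If $\phi(x,y)$ is any
$L(M)$-formula such that $\phi(x,b)$ belongs to $\tp(a/Mb)$ and Kim-forks over
$M$, then $\phi(x,y)$ has $\tptwo$.
\end{theorem}

\begin{proof}
We have already seen that $T$ is $\nsop$. Write $x=(s,v_1,v_2)$ and
$y=(p,w_1,w_2)$, and let $\rho(x,y)$ be the formula
\[
w_1+Y_sw_2=v_1+(X_p^2-Y_sX_p)v_2.
\]
It holds of $(a,b)$ by Lemma~\ref{meet}. Suppose that some $(s,v_1,v_2)$ satisfied
it together with three members of a Morley sequence in $q$ over $M$. The three
vectors $w_{1j}+Y_sw_{2j}$ would be linearly independent and would all lie in
$Dv_1+Dv_2$, which is absurd. So $\rho(x,b)$ Kim-divides over $M$, and
$a\nind^K_M b$.

Now let $\phi$ be as in the statement. By Fact~\ref{kim}(i) there is $k\geq2$ such
that $\phi(x,y)$ is $k$-inconsistent along a Morley sequence in $q$ over $M$. Take
the array $(p_{ij})$ of Proposition~\ref{array} for this $k$, and put
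$b_{ij}=b(p_{ij})$.

Let $f\in\omega^\omega$. By Proposition~\ref{array}(iii) and
Lemma~\ref{same type}, we have $a(s_f)b_{i,f(i)}\equiv_M ab$ for all $i$. So
$a(s_f)$ realises $\{\phi(x,b_{i,f(i)}):i<\omega\}$.

We claim that each row is inconsistent. Suppose that $a'=(s',v'_1,v'_2)$ realises
$\phi(x,b_{ij})$ for some fixed $i$ and all $j$. Put $F=M_V\cup\{v'_1,v'_2\}$. By
Corollary~\ref{almost all} there is a set $G$ of $k$ indices such that, for each
$j\in G$, the pair $w_1(p_{ij}),w_2(p_{ij})$ is independent over $F$. Choose $2k$
vectors $w'_{1j},w'_{2j}$, for $j\in G$, which all together are independent over
$F$.

For each $j\in G$, apply Lemma~\ref{extend} with $\alpha$ the identity. It gives
an automorphism which fixes $\M_0$ and $DF$ pointwise and takes $b_{ij}$ to
\[
b'_j=(p_{ij},w'_{1j},w'_{2j}).
\]
This automorphism fixes $M$ and $a'$, so $\phi(a',b'_j)$ holds. But by
Proposition~\ref{array}(i) the $k$ tuples $b'_j$ form a Morley sequence in $q$
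over $M$. This contradicts the choice of $k$ and proves the claim.

By compactness, some $n$ of the formulas $\phi(x,b_{0j})$ are inconsistent. By
Lemma~\ref{extend}, the automorphisms of Proposition~\ref{array}(iv) extend to
automorphisms of $\M$ fixing $M$ and $z_1,\dots,z_4$. These permute the $b_{ij}$
in the same way as the $p_{ij}$. Hence every row is $n$-inconsistent, and $\phi$
has $\tptwo$.
\end{proof}

\begin{corollary}
The simple Kim-forking conjecture is false. \qed
\end{corollary}

The array in the proof was chosen to suit the formula. If we restrict $x$ to
realisations of $\tp(a/M)$, then one array shows the pattern in Kim-dependence
itself.

\begin{theorem}\label{relation}
There are realisations $(b_{ij})_{i,j<\omega}$ of $\tp(b/M)$ such that
\begin{enumerate}[(i)]
\item for each $f\in\omega^\omega$ there is $a'\equiv_M a$ with
$a'\nind^K_M b_{i,f(i)}$ for all $i$;
\item for each $a'\equiv_M a$ and each $i$, we have $a'\ind^K_M b_{ij}$ for all
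but finitely many $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the array $p_{ij}=(u_{ij},\lambda_{ij})$ of Proposition~\ref{array} with
$k=2$, and put $b_{ij}=b(p_{ij})$. Part (i) follows from Lemma~\ref{same type} and
Theorem~\ref{main}.

For (ii), fix $i$ and write $a'=(s',v'_1,v'_2)$. Then $s'$ is orthogonal to
$H(M_0)$ and independent over $M_0$, and $v'_1,v'_2$ are independent over $M_V$.
Any two of the vectors $u_{ij}$ are independent over $M_0$, so $s',u_{ij}$ are
independent over $M_0$ for all but at most one $j$. By
Corollary~\ref{almost all}, the four vectors $v'_1,v'_2,w_1(p_{ij}),w_2(p_{ij})$
are independent over $M_V$ for all but finitely many $j$. Fix $j$ with both
properties.

Let $(b'_l)_{l<\omega}$ be a Morley sequence in $q$ over $M$, and let
$(u'_l,\lambda'_l)$ be the component of $b'_l$ in $P$. Choose $\gamma_l\in K$ such
that $(\lambda'_l,\gamma_l)$ has the same field type over $K(M_0)$ as
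$(\lambda_{ij},\form{s'}{u_{ij}})$. By Fact~\ref{forms}(iii) there is $s''$,
orthogonal to $H(M_0)$ and outside the span of $H(M_0)$ and the $u'_l$, such that
$\form{s''}{u'_l}=\gamma_l$ for all $l$. Choose $v''_1,v''_2$ independent over
$M_V$ and the vectors of all the $b'_l$, and put $a''=(s'',v''_1,v''_2)$.

By Fact~\ref{forms}(ii) and Corollary~\ref{types}, we have
$a''b'_l\equiv_M a'b_{ij}$ for all $l$. So by Fact~\ref{kim}(i), no formula of
$\tp(a'/Mb_{ij})$ Kim-forks over $M$.
\end{proof}

\begin{remark}
In both theorems $x$ is the tuple of variables for $a$, as it is in
Conjecture~\ref{conj}. This matters, since all the planes $W_p$ lie in the
four-dimensional space $Z$, and a longer tuple could span $Z$. So there is no
conflict with the theorem of \citet{BFM} for infinitely many variables. We do not
settle the variant of the conjecture in which finitely many further variables may
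be added to $x$.
\end{remark}

\begin{appendices}
\section{The division ring}

Here we prove Proposition~\ref{ring}. Write $\Lambda_0=\Z[Y_s^{\pm1},X_p^2]$. For
a finite set $I\subseteq P$ let $X_I=\prod_{p\in I}X_p$. Then $\Lambda$ is a free
left $\Lambda_0$-module with basis $(X_I)$. We extend each $\sigma_p$ to
$\Lambda_0$ by letting it fix the squares $X_{p'}^2$. The elements of $\Lambda_0$
fixed by all the $\sigma_p$ are central in $\Lambda$.

Fix a linear order on $P$, and order the monomials $X^m$ lexicographically. Write
$\sigma^m$ for the corresponding product of the $\sigma_p$. If two non-zero
elements of $\Lambda$ have leading terms $gX^m$ and $hX^n$, where $g$ and $h$ are
Laurent polynomials in the $Y_s$, then their product has leading term
$g\,\sigma^m(h)X^{m+n}$. So $\Lambda$ is a domain. Hence its central localisation
$D$ is a domain containing $\Lambda$.

Let $f\in\Lambda_0\cap\Lambda(E)$ be non-zero. It involves only finitely many of
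the $Y_s$, so it has a finite orbit under the group generated by all the
$\sigma_p$. The product of the elements of this orbit lies in $C\cap\Lambda(E)$
and is divisible by $f$ in $\Lambda_0\cap\Lambda(E)$. So $D$ contains the rational
function field
\[
F(E)=\Q(Y_s,X_p^2:s,p\in E),
\]
and each element of $F(E)$ is an element of $\Lambda(E)$ divided by an element of
$C\cap\Lambda(E)$. Moreover the $X_I$ form a basis of $D$ over $F(S\sqcup P)$.

The field $F(E)$ is preserved by the $\sigma_p$, so
\begin{equation}\label{basis}
\bigoplus_{I\subseteq E\cap P\text{ finite}}F(E)\,X_I
\end{equation}
is a subring of $D$. If $E$ is finite, this subring is a domain of finite left
dimension over $F(E)$. Right multiplication by a non-zero element is then an
injective linear map, and so it is surjective. Thus the subring is a division
ring. Taking directed unions, the same holds for every $E$. It follows that $D$ is
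a division ring and that \eqref{basis} is equal to $D(E)$.

Part (i) now follows by taking a common denominator. For (ii), write
$d=\sum f_IX_I$. The support of $d$ consists of the members of those $I$ with
$f_I\neq0$, together with the indices of the variables on which the rational
functions $f_I$ depend. Part (iii) holds because the multiplication of
\eqref{basis} depends only on the restriction of $R$ to $E$.

In (iv), $X_p$ commutes with the generators of $D(E)$ and hence with $D(E)$. Its
powers are linearly independent over $D(E)$ because $X_p^2$ is transcendental over
$F(E)$, and the elements $X_I$ and $X_{I\cup\{p\}}$, for finite
$I\subseteq E\cap P$, are distinct members of the basis.

For (v), suppose that $(c^{-1}f)^2=-1$ with $c\in C$ and $f\in\Lambda$. Then
$f^2=-c^2$. Let $gX^m$ and $hX^n$ be the leading terms of $f$ and $c$. Comparing
leading terms gives $m=n$. Since $c\in\Lambda_0$, all the exponents in $n$ are
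even, so $\sigma^m$ is the identity. Therefore $g^2=-h^2$ with $h\neq0$. This is
impossible, since a field of rational functions over $\Q$ contains no square root
of $-1$. \qed
\end{appendices}

\end{document}
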